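\documentclass[a4paper,12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Swiech}{\'Swi\k{e}ch}

\title{An elementary proof of partial regularity for a class of Kolmogorov equations in Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Rosestolato and \Swiech{} proved that the value functions of certain Kolmogorov equations in Hilbert spaces are $C^{1+\alpha}$ along the finitely many directions in which the noise acts. We give a short proof of their theorem, under the same assumptions and for every $\alpha\in(0,1)$. It uses the Markov property, two derivatives of the Gaussian density, and a geometric series. No PDE theory is needed.
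\end{abstract}

\vspace{10pt}
\noindent\textbf{Keywords:} Kolmogorov equation, partial regularity, mean value property, stochastic delay equation, hedging.

\vspace{10pt}
\noindent\textbf{AMS 2020 subject classification:} 35R15, 35B65, 60H15, 91G80.

\section{Introduction}

This paper concerns the function $u(t,x)=\E[h(X^{t,x}_T)]$, where $X^{t,x}$ solves a stochastic differential equation (SDE) in a Hilbert space $H=\R^m\times H_1$. The drift contains an unbounded operator $A$, the noise enters only through the component in $\R^m$, and the data are Lipschitz continuous for the weak norm $|x|_B=|(I-A)^{-1}x|$. Rosestolato and \Swiech{} \cite[Theorem~3.9]{RS} showed that, if the noise is non-degenerate on $\R^m$, then each section $(t,x_0)\mapsto u(t,(x_0,\overline x_1))$ is locally $C^{1+\alpha}$ for all $\alpha\in(0,1)$. Our aim is an elementary proof of this result, which is Theorem~\ref{thm:main} below.

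The strategy is as follows. Over a time interval of length $\rho^2$ the noise moves the state by about $\rho$. The drift, including $A$, moves it only by $O(\rho^2)$ in the weak norm. Since $u$ is Lipschitz for that norm, its section at time $t$ agrees at scale $\rho$, up to $O(\rho^2)$, with a Gaussian average of its section at time $t+\rho^2$. Taking dyadic values of $\rho$, we write the section as a telescoping series of Gaussian averages of these errors. We then add up the first order Taylor expansions of the terms.

The proof in \cite{RS} extends the SDE to a larger space, regularizes the coefficients, the payoff and $A$, and differentiates the regularized solutions in the initial datum. A perturbed optimization principle shows that the sections of the regularized value functions are viscosity solutions of finite dimensional equations. The conclusion then comes from the $W^{1,2,p}$ estimates of \cite{CKS} and a Sobolev embedding. The most economical argument we know for a result of this kind is due to de Feo, Federico and \Swiech{} \cite{dFFS}, who treat infinite horizon control problems with delay. They dispense with the regularization by appealing to deeper results on $L^p$-viscosity solutions. Our proof needs neither regularization nor viscosity solutions, and it quotes no regularity theorem. It does use linearity, so it does not cover the fully nonlinear equations of \cite{dFFS}.

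Related results hold under other hypotheses. Gozzi and Masiero \cite{GM} prove partial smoothing for Ornstein--Uhlenbeck semigroups. For path-dependent equations, Bouchard, Loeper and Tan \cite{BLT} obtain a H\"older continuous vertical derivative when the data are already $C^{1+\alpha}$. Bouchard and Tan \cite{BT} use a parametrix when the past enters through a single integral.

The ingredients of our argument have known origins. The weak norm goes back to Crandall and Lions \cite{CL}, and the idea of using it to treat $A$ as a bounded error is already in \cite{RS}. Comparing a diffusion with one Gaussian step with frozen coefficients is the method of Fournier and Printems \cite{FP} for proving existence of densities, developed further in \cite{BC,DR,Romito}. Here we apply it to the dependence on the initial point. Summing differences of constant coefficient approximations over dyadic scales is a standard route to Schauder estimates, see Caffarelli \cite{Caffarelli} and especially Wang \cite{Wang}. Our contribution is to combine these ideas so that they apply directly to $u$.

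The paper is organized as follows. We end the Introduction by recalling the financial problem. Section~\ref{sec:prelim} gives the assumptions and two estimates for the SDE. In Section~\ref{sec:value} we derive the approximate mean value property and prove the theorem.

\subsection{Motivation from finance}

Suppose that the price $Y$ of a stock has a volatility which depends on its history,
\[
dY_s=rY_s\,ds+\nu(s,Y_s,Y_{s+\cdot})\,dW_s .
\]
The pair $X_s=(Y_s,Y_{s+\cdot})$, made of the present and the past, solves an SDE in $\R\times L^2(-\infty,0)$, in which the unbounded operator comes from the shift of the past. A claim paying $h(X_T)$ has price $e^{-r(T-t)}u(t,X_t)$. The candidate hedge is the derivative of this price with respect to the present variable, so one wants this derivative to exist even when $\nu$ and $h$ are not smooth. The assumptions below allow $\nu$ and $h$ to be Lipschitz functions of the present and of finitely many averages of the past with weights in $W^{1,2}(-\infty,0)$. Details can be found in \cite[Section~1.1 and Remark~2.6]{RS}. They are not used in what follows.

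\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We fix $T>0$ and an $m$-dimensional standard Brownian motion $W$ on a filtered probability space satisfying the usual conditions. Let $H_1$ be a real separable Hilbert space, and let $H=\R^m\times H_1$ carry the product Hilbert norm $|\cdot|$. Points of $H$ are written $x=(x_0,x_1)$.

\emph{We identify $y\in\R^m$ with $(y,0)\in H$.} Thus $x+y=(x_0+y,x_1)$, and an $m\times m$ matrix is also an operator from $\R^m$ to $H$. For operators defined on $\R^m$, the symbol $|\cdot|$ denotes the Hilbert--Schmidt norm.

Let $\alpha\in(0,1)$ and $Q=[a,b)\times U$, with $U\subset\R^m$ open. As in \cite{RS}, a continuous function $v$ belongs to $C^{1+\alpha}(Q)$ if it is differentiable in the space variable, $v$ and its space gradient $Dv$ are bounded, and there is a constant $C$ such that
\begin{equation}\label{eq:holder}
|v(s,z')-v(t,z)-\langle Dv(t,z),z'-z\rangle|\le C\big(|s-t|+|z'-z|^2\big)^{(1+\alpha)/2}
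\end{equation}
for all $(t,z),(s,z')\in Q$. It belongs to $C^{1+\alpha}_{\rm loc}((0,T)\times\R^m)$ if every point has a neighborhood $Q$ of this form with $v\in C^{1+\alpha}(Q)$.

\subsection{Weak norm estimates for mild solutions of SDEs}

Assumptions~\ref{ass:A}, \ref{ass:coeff} and \ref{ass:h} are in force from the point where they are stated. Together they are Assumptions 2.1, 2.2, 2.5 and 3.1 of \cite{RS}.\footnote{Operator norms are used for $\sigma$ in \cite{RS}. This changes $M$ at most by a factor $\sqrt m$.}

\begin{assumption}\label{ass:A}
The operator $A$ generates a strongly continuous contraction semigroup $\{S_t\}_{t\ge0}$ on $H$.
\end{assumption}

Set $J\coloneqq(I-A)^{-1}$ and $|x|_B\coloneqq|Jx|$. The operator $J$ is a contraction and commutes with $S_t$. Since $AJ=J-I$, we also have $J(S_t-I)x=\int_0^tS_w(J-I)x\,dw$. Hence
\begin{equation}\label{eq:B}
|x|_B\le|x|,\qquad |S_tx|_B\le|x|_B,\qquad |(S_t-I)x|_B\le 2t|x|\qquad\forall x\in H,\ t\ge0 .
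\end{equation}
For a linear map $\Phi\colon\R^m\to H$ we put $|\Phi|_B\coloneqq|J\Phi|$. Then \eqref{eq:B} holds for $\Phi$ too, column by column. For a random vector or operator $\xi$ we write
\[
\|\xi\|\coloneqq\big(\E|\xi|_B^2\big)^{1/2}.
\]
Because $J$ passes under the integral sign, It\^o's isometry reads $\|\int_t^s\Phi_w\,dW_w\|^2=\int_t^s\|\Phi_w\|^2\,dw$.

\begin{assumption}\label{ass:coeff}
The maps $G\colon[0,T]\times H\to H$ and $\sigma\colon[0,T]\times H\to L(\R^m)$ are continuous. For some $M>0$ and all $t\in[0,T]$, $x,x'\in H$,
\begin{align}
|G(t,x)-G(t,x')|+|\sigma(t,x)-\sigma(t,x')|&\le M|x-x'|,\label{eq:lip}\\
|G(t,x)-G(t,x')|_B+|\sigma(t,x)-\sigma(t,x')|_B&\le M|x-x'|_B.\label{eq:lipB}
\end{align}
\end{assumption}

Unless we say otherwise, $C$ denotes a constant which depends only on the data and may change from line to line. For instance, $|G(t,x)|+|\sigma(t,x)|\le C(1+|x|)$.

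We quote two textbook facts about the SDE $dX_s=(AX_s+G(s,X_s))\,ds+\sigma(s,X_s)\,dW_s$ with Lipschitz coefficients, see \cite[Chapters~7 and~9]{DZ}. First, for every $(t,x)\in[0,T]\times H$ it has a unique mild solution
\begin{equation}\label{eq:mild}
X^{t,x}_s=S_{s-t}x+\int_t^sS_{s-w}G(w,X_w^{t,x})\,dw+\int_t^sS_{s-w}\sigma(w,X^{t,x}_w)\,dW_w,\qquad s\in[t,T],
\end{equation}
and this solution satisfies
\begin{equation}\label{eq:moment}
\E|X_s^{t,x}|^2\le C(1+|x|)^2 .
\end{equation}
Second, the Markov property holds: if $t\le s\le T$ and $\varphi\colon H\to\R$ is bounded and Borel, then
\begin{equation}\label{eq:markov}
\E\,\varphi(X_T^{t,x})=\E\,\psi(X_s^{t,x}),\qquad\text{where }\psi(x')\coloneqq\E\,\varphi(X_T^{s,x'}).
\end{equation}
By truncation and \eqref{eq:moment}, this extends to Borel functions $\varphi$ of at most linear growth.

We will compare the solution with the noise frozen at a point $x\in H$,
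\[
Z^x_{t,s}\coloneqq\int_t^s\sigma(w,x)\,dW_w .
\]
The integrand is deterministic. Therefore $Z^x_{t,s}$ is a centered Gaussian vector in $\R^m$ with covariance $\int_t^s\sigma\sigma^*(w,x)\,dw$, and the vectors corresponding to non-overlapping intervals are independent.

\begin{lemma}\label{lem:sde}
Let $0\le t\le s\le T$ and $\rho\coloneqq\sqrt{s-t}$. For all $x,x'\in H$ and $y\in\R^m$,
\begin{gather}
\|X_s^{t,x}-X_s^{t,x'}\|\le C|x-x'|_B,\label{eq:flow}\\
\|X_s^{t,x+y}-(x+y+Z^x_{t,s})\|\le C(1+|x|)\,\rho\,(\rho+|y|).\label{eq:step}
\end{gather}
\end{lemma}

\begin{proof}
From \eqref{eq:mild}, \eqref{eq:B}, \eqref{eq:lipB} and It\^o's isometry we get
\[
\|X_s^{t,x}-X_s^{t,x'}\|^2\le3|x-x'|_B^2+3M^2(T+1)\int_t^s\|X_w^{t,x}-X_w^{t,x'}\|^2\,dw ,
\]
and Gronwall's lemma gives \eqref{eq:flow}.

To prove \eqref{eq:step}, write $X\coloneqq X^{t,x+y}$ and $N\coloneqq1+|x|+|y|$. By \eqref{eq:mild},
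\begin{equation}\label{eq:split}
X_s=x+y+\int_t^s\sigma(w,X_w)\,dW_w+e_s,
\end{equation}
where
\[
e_s\coloneqq(S_{s-t}-I)(x+y)+\int_t^sS_{s-w}G(w,X_w)\,dw+\int_t^s(S_{s-w}-I)\sigma(w,X_w)\,dW_w .
\]
By \eqref{eq:B}, \eqref{eq:moment} and the linear growth of $G$ and $\sigma$, the norms $\|\cdot\|$ of these three terms are at most $2N\rho^2$, $CN\rho^2$ and $CN\rho^3$. As $\rho\le\sqrt T$, it follows that $\|e_s\|\le CN\rho^2$.

The stochastic integral in \eqref{eq:split} has norm at most $CN\rho$. Applying these bounds at each time $w\in[t,s]$ in place of $s$, we find $\|X_w-x\|\le|y|+CN\rho$. Then \eqref{eq:lipB} and It\^o's isometry yield
\[
\Big\|\int_t^s\sigma(w,X_w)\,dW_w-Z^x_{t,s}\Big\|\le M\rho\,(|y|+CN\rho).
\]
So the left-hand side of \eqref{eq:step} is at most $C\rho(|y|+N\rho)$. Since $N\rho\le(1+|x|)\rho+\sqrt T|y|$, this proves \eqref{eq:step}.
\end{proof}

\section{Value functions of SDEs in Hilbert spaces with finite dimensional noise}\label{sec:value}

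\subsection{An approximate mean value property}

\begin{assumption}\label{ass:h}
The payoff $h\colon H\to\R$ satisfies $|h(x)-h(x')|\le M|x-x'|_B$ for all $x,x'\in H$.
\end{assumption}

The value function is
\begin{equation}\label{eq:u}
u(t,x)\coloneqq\E\,h(X_T^{t,x}),\qquad (t,x)\in[0,T]\times H .
\end{equation}
By \eqref{eq:moment}, $|u(t,x)|\le C(1+|x|)$. It is known that $u$ is the $B$-continuous viscosity solution of
\[
u_t+\langle Ax+G(t,x),D_xu\rangle+\tfrac12\operatorname{Tr}\big(\sigma\sigma^*(t,x)D^2_{x_0}u\big)=0,\qquad u(T,\cdot)=h,
\]
see \cite[Remark~3.5]{RS}, but we only use the definition \eqref{eq:u}.

\begin{proposition}\label{prop:mean}
Let $0\le t\le s\le T$ and $\rho\coloneqq\sqrt{s-t}$. For all $x\in H$ and $y\in\R^m$,
\begin{equation}\label{eq:mean}
\big|u(t,x+y)-\E\,u(s,x+y+Z^x_{t,s})\big|\le C(1+|x|)\,\rho\,(\rho+|y|).
\end{equation}
\end{proposition}

\begin{proof}
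Assumption~\ref{ass:h} and \eqref{eq:flow} show that $u(s,\cdot)$ is Lipschitz for $|\cdot|_B$, uniformly in $s$. By \eqref{eq:markov}, $u(t,x+y)=\E\,u(s,X_s^{t,x+y})$. The claim now follows from \eqref{eq:step}.
\end{proof}

\subsection{Gaussian averages}

The next lemma describes the effect of a Gaussian average on an error of the form appearing in \eqref{eq:mean}.

\begin{lemma}\label{lem:gauss}
Let $\rho>0$ and $\lambda\ge1$. Let $Z$ be a centered Gaussian vector in $\R^m$ whose covariance $\Gamma$ satisfies $\lambda^{-1}\rho^2I\le\Gamma\le\lambda\rho^2I$. Let $f\colon\R^m\to\R$ be a Borel function with $|f(y)|\le\rho(\rho+|y|)$ for all $y$. Then $g(y)\coloneqq\E f(y+Z)$ is smooth, and
\[
|Dg(0)|\le C\rho,\qquad |g(y)-g(0)-\langle Dg(0),y\rangle|\le C|y|\min\{\rho,|y|\}\qquad\forall y\in\R^m,
\]
where $C$ depends only on $m$ and $\lambda$.
\end{lemma}

\begin{proof}
We have $g(y)=\int f(z)q(z-y)\,dz$, where $q$ is the density of $Z$. Differentiating $q$ under the integral sign and setting $V\coloneqq\Gamma^{-1}Z$, we obtain
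\[
Dg(y)=\E[f(y+Z)V],\qquad D^2g(y)=\E\big[f(y+Z)(V\otimes V-\Gamma^{-1})\big].
\]
Since $|\Gamma^{-1}|\le C\rho^{-2}$ and $\E|Z|^i\le C\rho^i$ for $i=1,2,3$, it follows that
\[
|D^jg(y)|\le C\rho^{1-j}(\rho+|y|),\qquad j=0,1,2 .
\]
In particular $|Dg(0)|\le C\rho$. On the ball $|y|\le\rho$ we have $|D^2g|\le C$, so the Taylor remainder is at most $C|y|^2$ there. If $|y|>\rho$, each of $|g(y)|$, $|g(0)|$ and $|Dg(0)||y|$ is at most $C\rho|y|$.
\end{proof}

\subsection{Regularity of the finite dimensional sections}

We can now prove the theorem of Rosestolato and \Swiech.

\begin{theorem}\label{thm:main}
Assume that $\sigma(t,x)y\ne0$ whenever $(t,x)\in[0,T]\times H$ and $y\in\R^m\setminus\{0\}$. Let $\overline x_1\in H_1$ and $\alpha\in(0,1)$. Then the section $v(t,x_0)\coloneqq u(t,(x_0,\overline x_1))$ is in $C^{1+\alpha}_{\rm loc}((0,T)\times\R^m)$.
\end{theorem}

\begin{proof}
Fix $T'\in(0,T)$ and a compact set $K\subset H$. Since $\sigma$ is continuous and invertible, there is $\lambda\ge1$ such that $\lambda^{-1}I\le\sigma\sigma^*\le\lambda I$ on $[0,T]\times K$. Hence, for $x\in K$ and $t<s$, the vector $Z^x_{t,s}$ satisfies the hypothesis of Lemma~\ref{lem:gauss} with $\rho=\sqrt{s-t}$. In this proof $C$ may also depend on $T'$, $K$ and $\alpha$.

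\smallskip
\emph{Regularity in space.} Fix $(t,x)\in[0,T']\times K$. For $k\ge0$ and $y\in\R^m$ set
\[
\rho_k\coloneqq2^{-k}\sqrt{T-t},\qquad t_k\coloneqq t+\rho_k^2,\qquad U_k(y)\coloneqq\E\,u(t_k,x+y+Z^x_{t,t_k}).
\]
Let $U_{-1}$ be the constant $h(x)$, and put $g_k\coloneqq U_k-U_{k-1}$. By \eqref{eq:mean}, $U_k(y)\to u(t,x+y)$, that is,
\begin{equation}\label{eq:series}
u(t,x+y)=h(x)+\sum_{k\ge0}g_k(y)\qquad\forall y\in\R^m .
\end{equation}
We have $t_0=T$, and for $k\ge1$ the vector $Z^x_{t,t_{k-1}}$ is the sum of the independent vectors $Z^x_{t,t_k}$ and $Z^x_{t_k,t_{k-1}}$. Therefore $g_k(y)=\E f_k(y+Z^x_{t,t_k})$ for every $k\ge0$, where
\begin{align*}
f_0(y)&\coloneqq h(x+y)-h(x),\\
f_k(y)&\coloneqq u(t_k,x+y)-\E\,u(t_{k-1},x+y+Z^x_{t_k,t_{k-1}}),\qquad k\ge1 .
\end{align*}
These functions satisfy
\[
|f_k(y)|\le C\rho_k(\rho_k+|y|)\qquad\forall y\in\R^m.
\]
For $k\ge1$ this is \eqref{eq:mean}, because $t_{k-1}-t_k=3\rho_k^2$. For $k=0$ it holds because $|f_0(y)|\le M|y|$ and $\rho_0\ge\sqrt{T-T'}$. Lemma~\ref{lem:gauss} now gives $|Dg_k(0)|\le C\rho_k$ and
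\begin{equation}\label{eq:terms}
|g_k(y)-g_k(0)-\langle Dg_k(0),y\rangle|\le C|y|\min\{\rho_k,|y|\}\le C\rho_k^{1-\alpha}|y|^{1+\alpha}.
\end{equation}
Thus $p\coloneqq\sum_{k\ge0}Dg_k(0)$ converges and $|p|\le C$. Summing \eqref{eq:terms} over $k$ and using \eqref{eq:series}, we obtain
\begin{equation}\label{eq:space}
|u(t,x+y)-u(t,x)-\langle p,y\rangle|\le C|y|^{1+\alpha}\qquad\forall y\in\R^m .
\end{equation}
In particular $D_{x_0}u(t,x)$ exists and equals $p$.

\smallskip
\emph{Regularity in time.} Let $0\le t<s\le T'$, $x\in K$ and $Z\coloneqq Z^x_{t,s}$. We use \eqref{eq:mean} with $y=0$, the identity $\E Z=0$, and then \eqref{eq:space} at the point $(s,x)$:
\begin{equation}\label{eq:time}
\begin{split}
|u(t,x)-u(s,x)|&\le C(s-t)+\big|\E\big[u(s,x+Z)-u(s,x)-\langle D_{x_0}u(s,x),Z\rangle\big]\big|\\
&\le C(s-t)+C\,\E|Z|^{1+\alpha}\le C(s-t)^{(1+\alpha)/2}.
\end{split}
\end{equation}

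\smallskip
Finally, take $K=\overline U\times\{\overline x_1\}$, where $U\subset\R^m$ is an open ball, and let $Q=[0,T')\times U$. We have seen that $v$ and $Dv$ are bounded on $Q$. Given $(t,z),(s,z')\in Q$, we bound $v(s,z')-v(t,z')$ by \eqref{eq:time} and $v(t,z')-v(t,z)-\langle Dv(t,z),z'-z\rangle$ by \eqref{eq:space}. Adding the two bounds gives \eqref{eq:holder}, and with it the continuity of $v$ on $Q$. Hence $v\in C^{1+\alpha}(Q)$. As $T'$ and $U$ are arbitrary, the theorem is proved.
\end{proof}

\begin{remark}
The proof gives slightly more than the statement. Let $0<|y|\le1/2$. At most $C\log(1/|y|)$ of the numbers $\rho_k$ exceed $|y|$, and the others add up to at most $2|y|$. Summing the first inequality in \eqref{eq:terms} therefore yields
\[
|u(t,x+y)-u(t,x)-\langle D_{x_0}u(t,x),y\rangle|\le C|y|^2\log(1/|y|)\qquad\forall(t,x)\in[0,T']\times K .
\]
For this estimate, as for \eqref{eq:space} and \eqref{eq:time}, $\sigma$ has to be invertible only on $[0,T]\times K$.
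\end{remark}

\end{document}
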